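\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\corr}{\mathrm{Corr}}
\newcommand{\vspan}{\mathrm{span}}
\newcommand{\eps}{\varepsilon}

\title{On Random Multilinear Forms:\\ A Short Proof of the Correlation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhrushundi, Harsha, Hatami, Kopparty and Kumar proved that, for $d=2^{o(k)}$, a random $d$-linear form $f:(\F_2^k)^d\to\F_2$ has correlation at most $2^{-k(1-o(1))}$ with every polynomial of degree less than $d/2$. We give a self-contained proof of this theorem in about one page. It yields the explicit bound $d\cdot 2^{-k+O(\sqrt k)}$.

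The proof is an induction on $d$. If $f$ correlates with a function, then many of its slices correlate with the corresponding slices of that function. This is unlikely, because slices along linearly independent vectors are independent random forms.
\end{abstract}

\section{Introduction}

This paper concerns a basic question about polynomials over $\F_2$: how structured can a function be while remaining uncorrelated with all polynomials of low degree?

\paragraph{Correlation with low degree polynomials.}
Correlation bounds have been central to circuit complexity since the work of Razborov~\cite{Raz87} and Smolensky~\cite{Smo87}. Recently, Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola~\cite{CHLLTV26} gave an explicit $n$-bit function with correlation $2^{-\Omega(n/\ell^2)}$ against degree $\ell$, and Li~\cite{Li26} achieved the same bound with a function of degree $\ell+1$. Random constructions still do better. Ben-Eliezer, Hod and Lovett~\cite{BHL12} showed that a random polynomial of degree $\ell+1$ achieves $2^{-\Omega(n/\ell)}$, for $\ell$ up to a small constant times $n$.

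\paragraph{Multilinear forms.}
Split the $n$ variables into $d$ blocks of size $k$, and consider only the functions that are linear in each block. For $d\ge2$, such a \emph{$d$-linear form} has correlation at least $2^{-k}$ with the zero polynomial. Bhrushundi, Harsha, Hatami, Kopparty and Kumar~\cite{BHHKK} proved that, for a random form, no polynomial of degree below $d/2$ does much better. We are not aware of any other proof of their theorem, and the results above do not imply it.

\subsection{Our results}

Our contribution is a short proof of that theorem, in its full range of parameters.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem A and Theorem 3.1]{BHHKK}){\bf .}
{\it Let $n=kd$, where $d=o(n/\log n)$, and let $\ell<d/2$. With probability $1-o(1)$, a uniformly random $d$-linear form $f:(\F_2^k)^d\to\F_2$ satisfies
\[
\corr(f,P)\le 2^{-(1-o(1))k}
\]
simultaneously for all $P\in\F_2[X_1,\dots,X_n]$ of degree at most $\ell$. On the other hand, if $d\ge 2$ then $\corr(f,0)\ge 2^{-k}$ for every $d$-linear form $f$.}
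\medskip

The proof is in Section~\ref{sec:main}, and uses only the elementary facts of Section~\ref{sec:prelim}.

We include two supplements, neither of which is needed for Theorem A. The paper~\cite{BHHKK} also relates bias to tensor rank. A short route to that result is already available from the work of Lovett~\cite{Lov19}, and we record it in Section~\ref{sec:rank}. In Appendix~\ref{sec:sharp}, we refine our induction to recover the near-optimal tail bound of~\cite{BHHKK} and their bound on sums of random rank-$1$ tensors.

\subsection{Methods}

As in~\cite{BHL12,BHHKK}, we show that $f$ is very unlikely to correlate with any one function, and then take a union bound over the polynomials. The difference lies in the first step.

The proof in~\cite{BHHKK} estimates a moment of order about $k^{d-1}$. This leads to the dimension of the span of many random rank-$1$ tensors, and from there to the number of rank-$1$ tensors in an arbitrary subspace. That number is bounded by an induction on echelon bases, which ends in a maximization problem solved in two appendices.

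We instead induct on the tail bound itself. Fixing the first argument of $f$ to a vector $a$ gives a $(d-1)$-linear form, called a \emph{slice}. If $f$ has large correlation, then more than $2^t$ vectors $a$ give slices with large correlation, and $t$ of these vectors are linearly independent. Their slices are independent random forms, so the failure probabilities satisfy
\[
p_d\le \left(2^k p_{d-1}\right)^t .
\]
This gives $p_d\le 2^{-t^d}$ once $p_2$ is small enough, and $t=O(\sqrt k)$ already pays for the union bound. Moments are needed only for $d=2$, where the estimate comes down to the identity $\dim V+\dim V^\perp=t$ for subspaces $V\subseteq\F_2^t$.

The ingredients have precedents. Passing from a large set to a linearly independent subset, in order to gain probabilistic independence, is the argument of Zyablov and Pinsker~\cite{ZP81} for list decoding random linear codes. Averaging over slices is standard in the study of bias; see~\cite{GW11,GK22}. Our tail bound can be read as a list-size bound for a tensor power of the Hadamard code; Gopalan, Guruswami and Raghavendra~\cite{GGR11} studied list sizes for general tensor products. The moment expansion in our base case is the case $d=2$ of the one in~\cite{BHHKK}.

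\section{Preliminaries}\label{sec:prelim}

All vector spaces are over $\F_2$, and all random choices are uniform.

\subsection{Bias and correlation}

For $\F_2$-valued functions $f,g$ on the same finite set, let
\[
\corr(f,g)=\left|\E_x(-1)^{f(x)+g(x)}\right|,\qquad \bias(f)=\corr(f,0).
\]
If $L$ is a linear function, then $\E_x(-1)^{L(x)}$ is $1$ when $L\equiv0$ and is $0$ otherwise. Hence, for a multilinear form $f$ and any block $j$,
\begin{equation}\label{eq:bias}
\bias(f)=\E_x(-1)^{f(x)}=\Pr_{(x_i)_{i\ne j}}\left[f(x_1,\dots,x_{j-1},\,\cdot\,,x_{j+1},\dots,x_d)\equiv0\right].
\end{equation}

\subsection{Slices of $d$-linear forms}

For any function $g:(\F_2^k)^d\to\F_2$ and any $a\in\F_2^k$, write $g_a(x_2,\dots,x_d)=g(a,x_2,\dots,x_d)$. By the triangle inequality,
\begin{equation}\label{eq:slice}
\corr(f,g)\le \E_{a}\,\corr(f_a,g_a).
\end{equation}

\begin{fact}\label{fact:indep}
If $f$ is a random $d$-linear form and $a_1,\dots,a_t\in\F_2^k$ are fixed linearly independent vectors, then $f_{a_1},\dots,f_{a_t}$ are independent, uniformly random $(d-1)$-linear forms.
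\end{fact}
\begin{proof}
Extend the vectors to a basis $a_1,\dots,a_k$. By linearity in the first argument, $f\mapsto(f_{a_1},\dots,f_{a_k})$ is a bijection from $d$-linear forms to $k$-tuples of $(d-1)$-linear forms.
\end{proof}

\section{Correlation of random $d$-linear forms}\label{sec:main}

We prove Theorem A in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $k\ge1$ and $\ell\ge0$ be integers, and let $t$ be the least even integer with $t\ge e\cdot k^{\max\{1/2,\,\ell/d\}}$. With probability at least $1-2^{-2k}$, a random $d$-linear form $f:(\F_2^k)^d\to\F_2$ satisfies
\[
\corr(f,P)\le d\cdot2^{4t-k}
\]
for all polynomials $P$ of degree at most $\ell$.
\end{theorem}

\begin{remark}
For $\ell\le d/2$ the bound is $d\cdot 2^{-k+O(\sqrt k)}$. When $d=2^{o(k)}$, it remains $2^{-(1-o(1))k}$ for $\ell\le(1-\gamma)d$, where $\gamma>0$ is any constant.
\end{remark}

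The theorem rests on a tail bound for the correlation with a single, arbitrary function.

\begin{lemma}\label{lem:tail}
Let $d\ge2$, and let $t\ge\sqrt k$ be an even integer. For every function $g:(\F_2^k)^d\to\F_2$, a random $d$-linear form $f$ satisfies
\[
\Pr_f\left[\corr(f,g)>d\cdot2^{4t-k}\right]\le2^{-t^d-2k}.
\]
\end{lemma}

The base case of this lemma comes from a moment bound for bilinear forms.

\begin{lemma}\label{lem:bilinear}
Let $t$ be a positive even integer. For every function $g:(\F_2^k)^2\to\F_2$, a random bilinear form $f$ satisfies
\[
\E_f\left[\corr(f,g)^t\right]\le2^{t^2-kt}.
\]
\end{lemma}

We prove the three statements in this order.

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of multilinear monomials of degree at most $\ell$ in $kd$ variables is
\begin{equation}\label{eq:count}
\sum_{i\le\ell}\binom{kd}{i}\le k^\ell\sum_{i}\binom{kd}{i}k^{-i}=k^\ell\left(1+\frac1k\right)^{kd}\le e^dk^\ell .
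\end{equation}
Since $e^dk^\ell\le t^d$, the polynomials of degree at most $\ell$ define at most $2^{t^d}$ functions. Apply Lemma~\ref{lem:tail} to each of them and take a union bound.
\end{proof}

\begin{proof}[Proof of Theorem A]
The hypothesis on $d$ says that $\log n=o(k)$, so $k\to\infty$ and $d\le n=2^{o(k)}$. For $d\ge2$, Theorem~\ref{thm:main} gives the upper bound $d\cdot2^{-k+O(\sqrt k)}=2^{-(1-o(1))k}$, and \eqref{eq:bias} with $j=1$ gives $\corr(f,0)\ge\Pr[x_2=0]=2^{-k}$. For $d=1$, the polynomial $P$ is constant, so the correlation is $0$ unless $f\equiv0$, an event of probability $2^{-k}$.
\end{proof}

\subsection{Induction on slices}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Fix $k$ and $t$, and put $\delta=2^{4t-k}$. We induct on $d$, for all functions $g$ at once.

\paragraph*{Base case.}
For $d=2$, Lemma~\ref{lem:bilinear}, Markov's inequality and $t^2\ge k$ give
\[
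\Pr_f[\corr(f,g)>2\delta]\le \delta^{-t}\cdot 2^{t^2-kt}=2^{-3t^2}\le2^{-t^2-2k}.
\]

\paragraph*{Induction step.}
Let $d\ge3$. Call $a\in\F_2^k$ \emph{bad} if $\corr(f_a,g_a)>(d-1)\delta$. If at most $2^t$ vectors are bad, then \eqref{eq:slice} gives
\[
\corr(f,g)\le(d-1)\delta+2^{t-k}\le d\delta .
\]
So if $\corr(f,g)>d\delta$, then more than $2^t$ vectors are bad, and hence some $t$ bad vectors are linearly independent.

Fix linearly independent $a_1,\dots,a_t$. By Fact~\ref{fact:indep}, the events ``$a_i$ is bad'' are independent. By the induction hypothesis applied to $g_{a_i}$, each has probability at most $2^{-t^{d-1}-2k}$. There are at most $2^{kt}$ such tuples, and $t\ge2$, so
\[
\Pr_f[\corr(f,g)>d\delta]\le2^{kt}\left(2^{-t^{d-1}-2k}\right)^t=2^{-t^d-kt}\le2^{-t^d-2k}.\qedhere
\]
\end{proof}

\subsection{Random bilinear forms}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Write $f(x,y)=x^{T}My$ for a random $k\times k$ matrix $M$. Let $X$ and $Y$ be independent random $k\times t$ matrices, with columns $x_1,\dots,x_t$ and $y_1,\dots,y_t$. The sum $\sum_i x_i^TMy_i$ is a linear function of $M$, with coefficient matrix $XY^T$. Since $t$ is even,
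\[
\E_f\left[\corr(f,g)^t\right]
=\E_{X,Y}\left[(-1)^{\sum_ig(x_i,y_i)}\,\E_M(-1)^{\sum_ix_i^TMy_i}\right]
\le\Pr_{X,Y}\left[XY^T=0\right].
\]
If $XY^T=0$, then there is a subspace $V\subseteq\F_2^t$, namely the row space of $X$, such that the $k$ rows of $X$ lie in $V$ and the $k$ rows of $Y$ lie in $V^\perp$. For a fixed $V$, this has probability
\[
\left(\frac{|V|}{2^t}\right)^k\left(\frac{|V^\perp|}{2^t}\right)^k=2^{-kt}.
\]
Every subspace of $\F_2^t$ is spanned by some list of $t$ vectors, so there are at most $2^{t^2}$ subspaces. A union bound over $V$ finishes the proof.
\end{proof}

The proof of Theorem A is now complete.

\section{Tensor rank and bias}\label{sec:rank}

The \emph{tensor rank} of a $d$-linear form is the least $r$ for which it can be written as $\sum_{i=1}^r\prod_{j=1}^d\langle u_{i,j},x_j\rangle$. The following two bounds are the content of Theorem B of~\cite{BHHKK}. We claim no novelty for the proofs. The first is a direct version of Lovett's argument that restriction does not decrease bias~\cite[Section~3]{Lov19}. The second is the random construction that \cite{BHHKK} credits to Saraf.

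\begin{theorem}
Every $d$-linear form on $(\F_2^k)^d$ of tensor rank at most $r$ has bias at least $(1-2^{1-d})^r$. Some such form has bias at most $(1-2^{1-d})^r+d\cdot2^{-k}$.
\end{theorem}
\begin{proof}
Let $I(y_1,\dots,y_d)=\sum_{i=1}^r\prod_{j=1}^dy_{j,i}$, a form on $(\F_2^r)^d$. Its $r$ summands are independent, and each is $1$ with probability $2^{-d}$, so $\bias(I)=(1-2^{1-d})^r$. The forms of rank at most $r$ are exactly the forms $I(A_1x_1,\dots,A_dx_d)$, where the $A_j$ are $r\times k$ matrices.

Make the substitutions $y_j=A_jx_j$ one at a time. A linear function of $y_j$ that is identically zero stays so after the substitution. By \eqref{eq:bias} for block $j$, the bias therefore never decreases. This proves the first claim.

For the second, choose the $A_j$ independently at random. If $x_1,\dots,x_d$ are all nonzero, then $(A_1x_1,\dots,A_dx_d)$ is uniform. The other inputs have total probability at most $d\cdot 2^{-k}$. By the first equality in \eqref{eq:bias}, the expected bias is at most $\bias(I)+d\cdot2^{-k}$.
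\end{proof}

\appendix

\section{A sharper tail bound}\label{sec:sharp}

Lemma~\ref{lem:tail} classifies each slice as bad or not. By keeping track of how large each slice's correlation is, we recover the two auxiliary estimates \cite[Theorems 3.2 and 3.4]{BHHKK}. Write $\|Z\|_s=(\E_f|Z|^s)^{1/s}$.

\begin{theorem}\label{thm:moment}
Let $d,k\ge2$, let $t$ be a positive even integer, and let $s=tk^{d-2}$. For every function $g:(\F_2^k)^d\to\F_2$, a random $d$-linear form $f$ satisfies
\[
\|\corr(f,g)\|_s\le2^{2k/t}\,(2^t+d)\,2^{-k}.
\]
\end{theorem}

The next lemma takes the place of choosing linearly independent bad vectors.

\begin{lemma}\label{lem:basis}
For every $w:\F_2^k\to[2^{-k},1]$, there is a basis $a_1,\dots,a_k$ of $\F_2^k$ such that
\[
\E_a w(a)\le2^{-k}+\prod_{i=1}^kw(a_i)^{1/k}.
\]
\end{lemma}
\begin{proof}
Choose the basis greedily: let $a_i$ maximize $w$ outside $V_{i-1}=\vspan(a_1,\dots,a_{i-1})$, and put $y_i=w(a_i)$. Then $1\ge y_1\ge\dots\ge y_k\ge2^{-k}$, and $w\le y_i$ on the $2^{i-1}$ vectors of $V_i\setminus V_{i-1}$. Set
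\[
L(y)=\sum_{i=1}^k2^{i-1-k}y_i,\qquad G(y)=\prod_{i=1}^ky_i^{1/k}.
\]
Accounting for $a=0$ separately, we have $\E_aw(a)\le2^{-k}+L(y)$.

For $0\le j\le k$, let $v_j\in\mathbb R^k$ have its first $j$ coordinates equal to $1$ and the rest equal to $2^{-k}$. Then $G(v_j)=2^{j-k}$, and
\[
L(v_j)=2^{-k}(2^j-1)+2^{-2k}(2^k-2^j)=(1-2^{-k})\,G(v_j).
\]
The vector $y$ is a convex combination of the $v_j$, with coefficients $(y_j-y_{j+1})/(1-2^{-k})$, where $y_0=1$ and $y_{k+1}=2^{-k}$. Since $L$ is linear and the geometric mean $G$ is concave, $L(y)\le(1-2^{-k})G(y)\le G(y)$.
\end{proof}

\begin{remark}
With $y_i=2^{b_i-k}$, the inequality $L(y)\le(1-2^{-k})G(y)$ is exactly the maximization bound \cite[Theorem 3.10]{BHHKK}. The concavity argument above thus replaces the two appendices of that paper.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Fix $k$ and $t$. Let $W(f,g)=\max\{2^{-k},\corr(f,g)\}$, and let $\mu_d=\max_g\|W(f,g)\|_{tk^{d-2}}$, where $f$ is a random $d$-linear form. By Lemma~\ref{lem:bilinear} and the triangle inequality, $\mu_2\le(2^t+1)2^{-k}$.

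Let $d\ge3$ and $r=tk^{d-3}$. By \eqref{eq:slice} and Lemma~\ref{lem:basis},
\[
W(f,g)\le\E_aW(f_a,g_a)\le2^{-k}+Z,
\qquad\text{where}\quad
Z=\max_{\text{bases }a_1,\dots,a_k}\ \prod_{i=1}^kW(f_{a_i},g_{a_i})^{1/k}.
\]
Bound the maximum in $Z^{kr}$ by a sum over the at most $2^{k^2}$ bases. Fact~\ref{fact:indep} then gives
\[
\E_f\left[Z^{kr}\right]\le\sum_{\text{bases}}\ \prod_{i=1}^k\E_f\left[W(f_{a_i},g_{a_i})^r\right]\le2^{k^2}\mu_{d-1}^{kr}.
\]
Hence $\mu_d\le2^{-k}+2^{k/r}\mu_{d-1}$. As $r$ runs through $t,tk,tk^2,\dots$, the factors $2^{k/r}$ are at least $1$ and have product at most $2^{2k/t}$. Therefore
\[
\mu_d\le2^{2k/t}\left(\mu_2+(d-2)2^{-k}\right)\le2^{2k/t}(2^t+d)2^{-k}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sharp}
Fix $\eps>0$. Let $k$ be sufficiently large in terms of $\eps$, and let $2\le d<2^{\eps k/5}$.
\begin{enumerate}
\item For every function $g$, a random $d$-linear form $f$ satisfies
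\[
\Pr_f\left[\corr(f,g)\ge2^{-(1-\eps)k}\right]\le2^{-\eps^2k^d/10}.
\]
\item For every integer $1\le m\le\eps k^{d-1}/5$, independent random vectors $x_{i,j}\in\F_2^k$ satisfy
\[
\Pr\left[\sum_{i=1}^mx_{i,1}\otimes\dots\otimes x_{i,d}=0\right]\le2^{-(1-\eps/2)km}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $t$ be the least even integer with $t\ge\eps k/5$, so that $s=tk^{d-2}\ge\eps k^{d-1}/5$. For large $k$, Theorem~\ref{thm:moment} gives
\[
\|\corr(f,g)\|_s\le 2^{10/\eps}\cdot5\cdot2^{\eps k/5-k}\le2^{-(1-\eps/2)k}.
\]
By Markov's inequality, the first probability is at most $2^{-\eps ks/2}\le2^{-\eps^2k^d/10}$.

For the second part, $\sum_if(x_{i,1},\dots,x_{i,d})$ is a linear function of $f$, and it vanishes identically exactly when $\sum_ix_{i,1}\otimes\dots\otimes x_{i,d}=0$. By \eqref{eq:bias}, the second probability therefore equals
\[
\E_x\E_f(-1)^{\sum_if(x_{i,1},\dots,x_{i,d})}=\E_f\left[\bias(f)^m\right]\le\|\corr(f,0)\|_s^m\le2^{-(1-\eps/2)km},
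\]
where the first inequality uses $m\le s$.
\end{proof}

\begin{remark}
By the first part and a union bound, the upper bound in Theorem A holds, for $d\ge2$, against any fixed class of $2^{o(k^d)}$ functions. By \eqref{eq:count}, this includes all polynomials of degree at most $d-1$ when $e^d=o(k)$. This recovers the extension to $\ell=d-1$ for small $d$ noted in~\cite{BHHKK}.
\end{remark}

\end{document}
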